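\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=2.6cm]{geometry}
\usepackage{hyperref}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\Gm}{\mathbb{G}_{\mathrm m}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\hA}{\widehat{\mathcal{A}}}
\newcommand{\hX}{\widehat{X}}
\newcommand{\tS}{\tilde{S}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\rA}{\mathrm{A}}
\newcommand{\rD}{\mathrm{D}}
\newcommand{\rE}{\mathrm{E}}
\newcommand{\reg}{\mathrm{reg}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Bl}{Bl}
\DeclareMathOperator{\Hom}{Hom}
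\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\mld}{mld}

\numberwithin{equation}{section}
\renewcommand\labelenumi{\rm (\roman{enumi})}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{On normal del Pezzo varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We extend the ADE classification of del Pezzo varieties, due to Kuznetsov and Prokhorov in the terminal case, to arbitrary normal singularities. In type~$\rA$ we prove that a non-conical variety of degree~$d$, with class group of rank~$r$ and with $c$ crepant divisors, has dimension at most $12-d-r-c$. We find all maximal varieties and construct a duality between them.
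\end{abstract}

\maketitle

{\small\tableofcontents}

\section{Introduction}

Kuznetsov and Prokhorov~\cite{KP} showed that del Pezzo varieties with terminal singularities are governed by irreducible root lattices. The aim of this paper is to remove the restriction on singularities. We work with all normal varieties that are del Pezzo in the sense of Fujita.

\begin{definition}
A \emph{del Pezzo variety} is a normal projective Gorenstein variety~$X$ of dimension~$n\ge2$ with an ample Cartier class~$A$ such that
\begin{equation*}
-K_X=(n-1)A\qquad\text{and}\qquad H^i(X,\cO_X(jA))=0\quad\text{for $0<i<n$, $j\in\ZZ$}.
\end{equation*}
Its \emph{degree} is $d=A^n$. It is \emph{conical} if the ring $\cR(X)=\bigoplus_j H^0(X,\cO_X(jA))$ is a polynomial ring $\cR'[t]$ over a graded subring, with $\deg t=1$.
\end{definition}

The vanishing is automatic when $X$ has canonical singularities. Every del Pezzo variety is an iterated cone over an elliptic curve or over a non-conical del Pezzo variety, so it is enough to study the latter.

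Let us recall what is known. Fujita~\cite{Fuj86,Fuj90} studied the projective geometry and the singularities of these varieties. For $d\le4$ they are weighted complete intersections, but this says little about their divisors. Jahnke and Peternell~\cite{JP} classified smooth crepant models by means of extremal contractions, and Batyrev and Juny~\cite{BJ} classified the toric varieties. Root systems were attached to terminal del Pezzo threefolds in~\cite{Pro}. For terminal varieties of any dimension, \cite[Theorem~1.9, Corollary~1.14, Theorem~1.15]{KP} give the ADE classification, the bound $n\le 12-d-r$ in type~$\rA$, and the list of varieties attaining it. We prove versions of all three results without terminality.

A non-conical del Pezzo variety~$X$ is canonical (Lemma~\ref{lem:sing}), so it has a $\QQ$-factorial terminalization $\hX\to X$ by~\cite[Corollary~1.4.3]{BCHM}. We write $r=\rk\Cl(X)$ and denote by~$c$ the number of crepant exceptional divisors, so that $\rk\Cl(\hX)=r+c$. Let $S\subset X$ be the intersection of $n-2$ general members of~$|A|$. Its preimage $\tS\subset\hX$ is its minimal resolution and lies in the smooth locus~$\hX_\reg$. Consider the sublattices
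\begin{equation*}
V(X)\coloneqq\Ker\big(H_2(\tS,\ZZ)\to H_2(\hX_\reg,\ZZ)\big)\ \subset\
\Xi(X)\coloneqq\Cl(\hX)^\perp\ \subset\ \Pic(\tS)=H_2(\tS,\ZZ).
\end{equation*}
For terminal~$X$ the lattice $\Xi(X)$ is the one introduced in~\cite{KP}.

\begin{theorem}
\label{thm:ade}
Let $X$ be a non-conical del Pezzo variety with $n\ge3$.
\begin{enumerate}
\item Restriction to~$\tS$ identifies $\Cl(\hX)$ with $\Xi(X)^\perp$, and $\Xi(X)$ is an irreducible root lattice of rank
\begin{equation*}
m=10-d-r-c\ge1.
\end{equation*}
\item Either $V(X)=\Xi(X)$, or there is a root lattice~$\Phi$ with $V(X)\subset\Phi\subset\Xi(X)$ such that $(\Phi,\Xi(X))$ has type $(\rA_7,\rE_7)$, $(\rA_8,\rE_8)$, or $(\rD_8,\rE_8)$.
\end{enumerate}
\end{theorem}

Varieties of all types admit a uniform description. Let $\Lambda$ be the Picard lattice of a smooth del Pezzo surface, with anticanonical class~$\ba$. Let $\Phi\subset\ba^\perp$ be an irreducible root sublattice of rank~$m$, let $g_1,\dots,g_m$ be the coefficients of its highest root, and set $g_0=1$.

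\begin{theorem}
\label{thm:universal}
Let $C$ be a smooth curve of genus~$1$, and let $\psi\colon\Phi^\perp\to\Pic(C)$ be a homomorphism with $\deg\psi(v)=\ba\cdot v$. There is a graded flat algebra $\cR_\psi$ over $\CC[y_0,\dots,y_m]$, where $\deg y_i=g_i$, with the following properties.
\begin{enumerate}
\item Substituting for the~$y_i$ any forms of degrees~$g_i$ in $n-1$ variables gives the ring of a del Pezzo variety of dimension~$n$ with curve section~$C$.
\item Let $X$ be a non-conical del Pezzo variety with curve section~$C$ and $\Pic(\tS)=\Lambda$. If $V(X)\subset\Phi\subset\Xi(X)$ and $\psi$ is the restriction map $\Cl(\hX)\to\Pic(C)$, then $X$ is obtained in this way.
\end{enumerate}
\end{theorem}

One can always take $\Phi=\Xi(X)$ in~(ii). The forms are all linear exactly when $\Phi$ has type~$\rA$, and this is the source of the dimension bound.

\begin{definition}
A non-conical del Pezzo variety has \emph{type~$\rA_m$} if $V(X)\subset\Phi\subset\Xi(X)$ for a root lattice $\Phi\cong\rA_m$. It is \emph{maximal} if $V(X)\cong\rA_{n-2}$. We put $\rA_0=0$, so the maximal surfaces are the del Pezzo surfaces with at worst Du Val singularities.
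\end{definition}

\begin{theorem}
\label{thm:bound}
Let $X$ be a non-conical del Pezzo variety of type~$\rA_m$ with $n\ge3$. Then
\begin{equation*}
d+r+c+n\le12,
\end{equation*}
with equality if and only if $X$ is maximal. Moreover, $X$ is a linear section of a maximal variety of dimension $m+2$. If $\Xi(X)\cong\rA_m$, this maximal variety is unique up to isomorphism.
\end{theorem}

Thus, when $\Xi(X)\cong\rA_m$, maximality means that $X$ cannot be extended within its type, as in~\cite{KP}. Our type~$\rA$ also includes the first two cases of Theorem~\ref{thm:ade}(ii), for which \cite{KP} gives no bound even when $X$ is terminal. With these cases included, the set of maximal varieties has a symmetry. Denote by $R(X)$ the root system of the singularities of~$S$. It is empty if and only if $X$ is terminal.

\begin{theorem}
\label{thm:duality}
There is a canonical involution $X\mapsto X^\dagger$ on the set of isomorphism classes of maximal del Pezzo varieties. If $X$ has degree~$d$ and dimension $k+1$, then $X^\dagger$ has degree~$k$ and dimension $d+1$, and $R(X^\dagger)\cong R(X)$.
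\end{theorem}

This is motivated by the duality of vector bundles on a fixed smooth surface in~\cite[Remark~1.16]{KP}, and by the correspondence between varieties of degree~$1$ and smooth surfaces in~\cite[Theorem~1.17]{KP} and~\cite{ACPS}. It leads to a complete list.

\begin{theorem}
\label{thm:list}
The maximal del Pezzo varieties of degree~$d$ and dimension $k+1\ge3$ are the following.
\begin{enumerate}
\item For $d=1$ they are in bijection with del Pezzo surfaces~$T$ of degree~$k$ with at worst Du Val singularities. Explicitly,
\begin{equation*}
T^\dagger=\{y^2=z^3+F_4(s)z+F_6(s)\}\subset\PP(1^{k+1},2,3),
\end{equation*}
where $s\in H^0(T,-K_T)$ and $F_4(s)$, $F_6(s)$ are the Weierstrass coefficients of the Jacobian of the curve $\{s=0\}$ with the differential $\operatorname{Res}(1/s)$.
\item For $d=k=2$ they correspond to $\PGL_2$-orbits of pairs $(D,J)$, where $D$ is an effective divisor of degree~$6$ on~$\PP^1$ and $J$ is a subset of its set of multiple points. Each orbit gives one variety, except that the three orbits with $D$ divisible by~$2$ and $J=\varnothing$ give two varieties each.
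\item There are exactly $89$ further varieties. Those with $d\ge k$ are counted in Table~\ref{tab}, and the others are the duals of those with $d>k$. Each is determined by the sublattice $V(X)\subset\Pic(\tS)$ together with $R(X)$, which can be any root subsystem of the system~$\Delta$ of roots orthogonal to~$V(X)$.
\end{enumerate}
\end{theorem}

\begin{table}[ht]
\begin{equation*}
\begin{array}{c|c|c||c|c|c||c|c|c}
(d,k)&\Delta&\#&(d,k)&\Delta&\#&(d,k)&\Delta&\#\\\hline
(3,2)&\rA_5&11&(7,2)&\varnothing&1&(5,4)&\varnothing&1\\
(4,2)&\rA_3+\rA_1&10&(8,2)&\varnothing&1&(3,3)&2\rA_2&6\\
(5,2)&\rA_2&3&(4,3)&2\rA_1&3&(4,4)&\varnothing&1\\
(6,2)&\rA_1&2&(5,3)&\rA_1&2&(4,4)&2\rA_1&3\\
(6,2)&\rA_2&3&(6,3)&\rA_1&2&(5,5)&\varnothing&1
\end{array}
\end{equation*}
\caption{Numbers of maximal varieties with $d\ge k\ge2$ and $d\ge3$.}
\label{tab}
\end{table}

\begin{remark}
Of the $89$ varieties, $26$ are terminal. These are the $25$ found in~\cite{KP} and the ninefold $(\PP^3)^\dagger$, for which $V\ne\Xi$.
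\end{remark}

The proofs do not use extremal contractions or the classification in~\cite{KP}. We fix a curve section~$C$ and view $X$ as a $\Gm$-equivariant map from $\Aff^{n-1}$ to the deformation space of the cone over~$C$. The description of that space by periods and root systems is due to Pinkham, Looijenga, and M\'erindol~\cite{Pin,Loo76,Loo78,Mer}; Friedman, Morgan, and Witten~\cite{FMW} applied it to families of surfaces. We lift the equivariant map to a weighted affine space attached to~$\Xi(X)$ and compare degrees. The description of the class group by monodromy is taken from~\cite[Proposition~3.3]{KP}; for root systems of vanishing cycles on smooth threefolds see~\cite{Lv}.

In~\S\ref{sec:geometry} we treat del Pezzo varieties as extensions of an elliptic curve. The lifting is constructed in~\S\ref{sec:periods}. In~\S\ref{sec:maximal} we describe maximal varieties by their periods. The theorems above are deduced in~\S\ref{sec:proofs}, and Appendix~\ref{sec:examples} gives equations for the maximal varieties with $V\ne\Xi$.

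\medskip
\noindent{\bf Conventions.} The base field is~$\CC$, and homology is integral. Root lattices are negative definite.

\section{Extensions of an elliptic curve}
\label{sec:geometry}

\subsection{The deformation space}

Let $C$ be a smooth curve of genus~$1$, let $L$ be a line bundle of degree $d>0$, and set $\cR_C=\bigoplus_j H^0(C,L^j)$. A \emph{filtered deformation} over a $\CC$-algebra~$T$ is a $T$-algebra with an exhaustive increasing filtration, indexed by $j\ge0$, and an identification of its associated graded algebra with $\cR_C\otimes T$. The group~$\Gm$ acts by rescaling the identification. The next statement is due to Pinkham and Looijenga (\cite{Pin}, \cite[Theorem~A.2]{Loo84}); we recall the argument in the form we need.

\begin{proposition}
\label{prop:D}
Filtered deformations have no nontrivial automorphisms, and they are represented by an affine scheme~$\cD$ of finite type on which $\Gm$ acts with positive weights. Graded flat $\CC[t_1,\dots,t_p]$-algebras~$\cR$ with an identification $\cR/(t_1,\dots,t_p)=\cR_C$, where $\deg t_i>0$, correspond to equivariant morphisms $\Aff^p\to\cD$.
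\end{proposition}

\begin{proof}
Choose a minimal presentation $\cR_C=\CC[x_1,\dots,x_N]/I$. All relations have degree greater than that of any generator. A filtered deformation with lifts of the~$x_i$ is given by adding standard monomials of lower degree to the reduced Gr\"obner basis of~$I$, subject to Buchberger's equations. So these data are represented by an affine scheme~$\cH$ with positive weights. The lifts form a torsor under the unipotent group~$G$ of substitutions $x_i\mapsto x_i+(\text{terms of lower degree})$.

A derivation of~$\cR_C$ of degree $-j<0$ is a section of an extension of $L^{-j}$ by~$L^{-j}$, hence is zero. Thus the orbit map of $0\in\cH$ has injective differential. Choose homogeneous functions $h=(h_1,\dots,h_q)$ on~$\cH$, $q=\dim G$, that pull back to local coordinates at $1\in G$. The morphism
\begin{equation*}
G\times\cH\to\Aff^q\times\cH,\qquad(g,z)\mapsto(h(gz),z),
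\end{equation*}
is \'etale at the origin and equivariant for actions with positive weights, so it is an isomorphism. Hence $G$ acts freely and $\cD=\{h=0\}$ is a slice. A graded algebra~$\cR$ gives an equivariant map to~$\cH$, and its unique translate into~$\cD$ is again equivariant. The converse is clear.
\end{proof}

Let $X$ be a del Pezzo variety. By~\cite[\S6]{Fuj90} the ring $\cR(X)$ is generated in degree~$1$ for $d\ge3$, while $X$ is given by $y^2=F_4$ for $d=2$ and by $y^2=z^3+F_4z+F_6$ for $d=1$. General $t_1,\dots,t_{n-1}\in H^0(X,A)$ cut out a smooth curve of genus~$1$.

From now on a \emph{curve section} means any smooth curve~$C$ cut out by $n-1$ such sections. It lies in~$X_\reg$. Set $L=A|_C$. Since $\cR(X)$ is Cohen--Macaulay, it is flat over $\CC[t_1,\dots,t_{n-1}]$ with central fiber~$\cR_C$. We obtain an equivariant morphism
\begin{equation*}
f\colon\Aff^{n-1}\longrightarrow\cD.
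\end{equation*}
Conversely, any such morphism defines a graded ring~$\cR$, which is a normal Gorenstein domain because $\cR_C$ is. Its $a$-invariant is $1-n$, and $\Gm$ acts freely on $\Spec\cR\setminus0$, so $\Proj\cR$ is a del Pezzo variety. In particular, all linear sections of~$X$ through~$C$ are del Pezzo varieties. The point $f(\tau)$ corresponds to the \emph{surface section} $S_\tau\supset C$ lying over $[\tau]\in\PP^{n-2}$.

\begin{lemma}
\label{lem:conical}
$X$ is conical if and only if $f$ factors through a proper linear quotient of~$\Aff^{n-1}$.
\end{lemma}

\begin{proof}
The condition is clearly sufficient. Suppose $\cR(X)=\cR'[t]$. The ring $\cR'$ is not polynomial, because $\cR_C$ is not. So the vertex is a singular point and does not lie on~$C$. After a linear change we may assume that $t_{n-1}=t$ and that the other~$t_i$ belong to~$\cR'$. Then $f$ does not depend on~$t_{n-1}$.
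\end{proof}

A normal Gorenstein del Pezzo surface either has at worst Du Val singularities or is a cone over an elliptic curve~\cite{HW}. Hence the points of $\cD\setminus0$ are the triples $(S,C,\nu)$, where $S$ is a del Pezzo surface with at worst Du Val singularities, $C$ is embedded as an anticanonical curve, and $\nu\colon N_{C/S}\cong L$.

\subsection{Singularities}

The next lemma should be compared with~\cite{Fuj86}.

\begin{lemma}
\label{lem:sing}
If $X$ is non-conical, an exceptional divisor over~$X$ with center~$Z$ has discrepancy at least $\codim Z-2$. Thus $X$ is canonical, all crepant centers have codimension~$2$, and $X$ is terminal if and only if it is smooth in codimension~$2$.
\end{lemma}

\begin{proof}
Let $x\in X$ be a singular point and $S$ a general surface section through~$x$. It contains a general curve section, so it is either Du Val or a cone with vertex~$x$. The second case forces $X$ to be conical. Indeed, for $d\ge3$ the variety is then swept out by lines through~$x$, and for $d\le2$ each form~$F_j$ has multiplicity at least~$j$ at the image of~$x$.

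Hence $X$ has hypersurface singularities. For a normal Cartier divisor~$H$ on a normal local complete intersection~$X$, minimal log discrepancies satisfy $\mld_x(X,H)=\mld_x(H)$ by~\cite{EM}, so $\mld_x(X)\ge\mld_x(H)+1$. Since $\mld_x(S)\ge1$, we get $\mld_x(X)\ge n-1$ at every point. Now take a divisor of discrepancy~$a$ on a resolution, with center~$Z$. Blowing up a component of its fiber over a general $x\in Z$ shows that $\mld_x(X)\le a+1+\dim Z$.
\end{proof}

\subsection{Monodromy}

Let $X$ be non-conical with $n\ge3$. Surface sections whose scheme preimage in~$\hX$ is a smooth surface form an open subset of a Grassmannian. Parallel transport identifies their lattices $V\subset\Xi\subset\Lambda=\Pic(\tS)$. These do not depend on~$\hX$, since terminalizations are isomorphic in codimension~$1$ and agree over the codimension~$2$ points of~$X$.

Fix a curve section~$C$ and consider
\begin{equation*}
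\rho\colon Y\coloneqq\Bl_C(\hX_\reg)\longrightarrow\PP^{n-2}.
\end{equation*}
Any point of~$C$ gives a section of~$\rho$. By Bertini's theorem, over a dense open set $B_0$ the morphism $\rho$ is smooth and proper, and its fibers are the minimal resolutions~$\tS_\tau$. Let $\Gamma$ be its monodromy group on~$\Lambda$. For each divisorial component~$\delta$ of $\PP^{n-2}\setminus B_0$, let $S_\delta\subset X$ be the surface section over a general point of~$\delta$.

\begin{lemma}
\label{lem:monodromy}
Restriction gives $\Cl(\hX)\cong\Lambda^\Gamma$, and there is an exact sequence
\begin{equation}
\label{eq:gysin}
\textstyle\bigoplus_\delta H_1((S_\delta)_\reg)\longrightarrow\Lambda_\Gamma\longrightarrow H_2(\hX_\reg)\longrightarrow0,
\end{equation}
where $\Lambda_\Gamma$ is the group of coinvariants. In particular, the inclusions $\sum_{\gamma\in\Gamma}(\gamma-1)\Lambda\subset V(X)\subset\Xi(X)$ have finite index.
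\end{lemma}

\begin{proof}
A crepant center has dimension $n-2$ and misses~$C$, so it is finite and dominant over~$\PP^{n-2}$. The surfaces $S_\tau$ are integral. Hence every vertical prime divisor of~$Y$ is the pullback of a prime divisor of~$\PP^{n-2}$. As $\Pic(Y)=\Cl(\hX)\oplus\ZZ\rho^*\cO(1)$, the Picard group of the generic fiber is~$\Cl(\hX)$. It equals~$\Lambda^\Gamma$, because this fiber has a rational point.

Choose a small smooth dense open subset in each~$\delta$, over which the surfaces $(S_\tau)_\reg$ form a topological fiber bundle~$Y_\delta$. The complement of $Y^\circ=\rho^{-1}(B_0)\cup\bigcup Y_\delta$ in~$Y$ has codimension at least~$2$. Write $\bar H_i$ for homology modulo the homology of the section. The Gysin sequence of the base splits off that of~$Y^\circ$, leaving
\begin{equation*}
\textstyle\bigoplus\bar H_1(Y_\delta)\to\bar H_2(\rho^{-1}(B_0))\to\bar H_2(Y^\circ)\to\bigoplus\bar H_0(Y_\delta)=0.
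\end{equation*}
Here $\bar H_1(Y_\delta)$ is a quotient of $H_1((S_\delta)_\reg)$. The second group is~$\Lambda_\Gamma$, since the fibers are simply connected and there is a section. The third is $\bar H_2(Y)=H_2(\hX_\reg)$.
\end{proof}

\section{Periods and root lattices}
\label{sec:periods}

\subsection{Marked surfaces}

Fix $(C,L)$ and the Picard lattice $(\Lambda,\ba)$ of a smooth del Pezzo surface of degree~$d$. Set $E=\Pic^0(C)$ and $Q=\ba^\perp$. The \emph{roots} are the vectors of square~$-2$ in~$Q$. The reflections in them generate the group~$W$ of all isometries fixing~$\ba$. If $\Lambda$ is odd, we choose a standard basis $h,e_1,\dots,e_{9-d}$, with simple roots $e_i-e_{i+1}$ and $h-e_1-e_2-e_3$.

A \emph{weak del Pezzo surface}~$\tS$ is the minimal resolution of a del Pezzo surface with at worst Du Val singularities. A \emph{marking} is an isometry $\mu\colon\Lambda\to\Pic(\tS)$ with $\mu(\ba)=-K_{\tS}$. If $C\subset\tS$ is anticanonical with normal bundle~$L$, restriction to~$C$ defines a \emph{period point}~$\phi$ in
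\begin{equation*}
\cA\coloneqq\{\phi\in\Hom(\Lambda,\Pic(C))\mid\deg\phi(v)=\ba\cdot v,\ \phi(\ba)=L\}.
\end{equation*}
Each component of~$\cA$ is a torsor under $E\otimes Q\subset\Hom(\Lambda,E)$. We use two standard facts (see~\cite[Chapter~8]{Dol} and~\cite[\S3]{FM}).
\begin{itemize}
\item The root system $R_\phi=\{\alpha\mid\phi(\alpha)=0\}$ consists of the effective roots and their negatives. Its simple roots are the $(-2)$-curves. So each $W(R_\phi)$-orbit of markings contains exactly one \emph{positive} marking, that is, one for which all effective roots are positive.
\item A positive marking presents $\tS$ as an iterated blowup of~$\PP^2$ with exceptional classes $e_1,e_2,\dots$.
\end{itemize}
Embedding $C$ into~$\PP^2$ by~$\phi(h)$ and successively blowing up the points $\phi(e_i)\in C$ therefore gives a universal family $\cS\to\cA$ of positively marked pairs. We regard the even lattice of degree~$8$ as $(h-e_1-e_2)^\perp$ in degree~$7$. Its universal family is obtained by fixing $\phi(h-e_1-e_2)$ and contracting the $(-1)$-curve of that class.

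Let $\hA\to\cA$ be the $\Gm$-torsor of isomorphisms $\nu\colon N_{C/\tS}\cong L$. There is an equivariant morphism $\hA\to\cD\setminus0$. Let $\Theta$ be the line bundle on~$\cA$ such that sections of~$\Theta^j$ are functions of weight~$j$ on~$\hA$. The points of~$\hA$ are the triples $(\tS,\nu,\mu)$, with $\mu$ taken modulo reflections in $(-2)$-curves. The group $W$ acts on this set by changing~$\mu$.

\begin{lemma}
\label{lem:theta}
\begin{enumerate}
\item The bundle $\Theta$ is ample and $\hA\to\cD\setminus0$ is finite.
\item The action of~$W$ on~$\hA$ is algebraic, and the stabilizer of a point over~$\phi$ is $W(R_\phi)$.
\item For any root~$\alpha$, the degree of~$\Theta$ on $\phi+E\otimes\alpha$ equals~$2$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) A surface has finitely many markings, so $\cA\to(\cD\setminus0)/\Gm$ is quasi-finite. It is finite because $\cA$ is projective, and both claims follow.

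(ii) The stabilizer is as stated because $(\tS,C,\nu)$ has no nontrivial automorphisms. Let $\alpha$ be a simple root. Where $\phi(\alpha)\ne0$, the reflection $s_\alpha$ preserves positivity of the marking, so it is a morphism by universality. By~(i) and normality it extends to an endomorphism of~$\hA$ over~$\cD$. We must check that the extension is the identity over $\{\phi(\alpha)=0\}$.

A general point~$\phi$ of a component of this divisor has stabilizer $\{1,s_\alpha\}$ in~$W$. If the extension takes $(\phi,\nu)$ to $(\phi,\nu')$, then $\tS$ has an automorphism that is the identity on~$C$ and takes $\nu$ to~$\nu'$. Its action on~$\Lambda$ fixes~$\phi$ and preserves effectivity of~$\alpha$, so it is trivial. The automorphism then descends to a plane or a quadric, where it is linear and fixes~$C$ pointwise. Hence it is the identity, and $\nu'=\nu$.

(iii) Blowing up a fixed point of~$C$ embeds $\cA$ into the analogous space of degree $d-1$ and preserves~$\Theta$. So we may assume $d\le5$. Then all roots are conjugate, and by~(ii) we may take $\alpha=e_1-e_2$. Along the curve in question each of the points $\phi(e_1)$ and $\phi(e_2)$ runs once over~$C$, and the other data are constant. Thus the normal bundle of $C\times E$ in the family has degree~$-2$ on $\{p\}\times E$. Its restriction there is $\Theta^{\pm1}$, and the sign is fixed by~(i).
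\end{proof}

\subsection{Families attached to root sublattices}

Let $\Phi\subset Q$ be generated by roots, and let $\bar\Phi$ be its saturation. Let $\psi\colon\Phi^\perp\to\Pic(C)$ preserve degrees, with $\psi(\ba)=L$. The extensions of~$\psi$ to points of~$\cA$ form a torsor under $\Hom(\Lambda/\Phi^\perp,E)=E\otimes\bar\Phi$. Since $E\otimes\bar\Phi\to\Hom(\Phi,E)$ is an isogeny, the extensions vanishing on~$\Phi$ form a finite nonempty set. Choose one of them,~$\phi_0$, and consider the finite $W(\Phi)$-equivariant map
\begin{equation*}
\iota\colon E\otimes\Phi\longrightarrow\cA,\qquad x\longmapsto\phi_0+x.
\end{equation*}
Another choice of~$\phi_0$ composes $\iota$ with translation by a $W(\Phi)$-fixed point. So the following objects depend only on~$\psi$, up to isomorphism:
\begin{equation*}
\hA_\Phi\coloneqq\iota^*\hA,\qquad
P_\Phi\coloneqq\textstyle\bigoplus_{j\ge0}H^0(E\otimes\Phi,\iota^*\Theta^j)^{W(\Phi)},\qquad
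\cD_\Phi\coloneqq\Spec P_\Phi.
\end{equation*}
We have $\cD_\Phi\setminus0=\hA_\Phi/W(\Phi)$. Lemma~\ref{lem:theta} gives a finite equivariant morphism
\begin{equation*}
u\colon\cD_\Phi\longrightarrow\cD.
\end{equation*}

We need Looijenga's theorem~\cite{Loo76}: for irreducible~$\Phi$ the quotient $(E\otimes\Phi)/W(\Phi)$ is the weighted projective space $\PP(g_0,\dots,g_m)$, and the pullback of~$\cO(1)$ has degree~$2$ on each curve $E\otimes\alpha$.

\begin{lemma}
\label{lem:ring}
If $\Phi$ is irreducible or zero, $P_\Phi$ is a polynomial ring on generators of degrees $g_0,\dots,g_m$. If $\Phi=\Phi_1\oplus\Phi_2$, then $\iota^*\Theta$ is equivariantly an exterior product of ample $W(\Phi_i)$-linearized bundles~$\Theta_i$.
\end{lemma}

\begin{proof}
The quotient of $E\otimes\Phi$ is a product of well-formed weighted projective spaces. Outside codimension~$2$, a nontrivial stabilizer in $W(\Phi)$ is generated by one reflection~$s_\alpha$. Its fixed locus is $\{\phi(\alpha)=0\}$, and there it acts trivially on the fibers of~$\iota^*\Theta$ by Lemma~\ref{lem:theta}(ii). Hence $\iota^*\Theta$, with its linearization, is the reflexive pullback of a divisorial sheaf on the quotient. By Lemma~\ref{lem:theta}(iii) this sheaf is $\cO(1,\dots,1)$.
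\end{proof}

\subsection{Lifting}

Let $X$ be non-conical with $n\ge3$, and let $C$ be a curve section. Shrink $B_0$ so that the effective roots of the fibers are locally constant, and call the resulting root system~$R$. Let $B\subset\Aff^{n-1}$ be the preimage of~$B_0$, and let $B'\to B$ be the connected $\Gamma$-covering on which the Picard lattices become constant. A positive marking gives a $\Gamma$-equivariant morphism $B'\to\hA$ lifting~$f$. In this subsection $\Phi$ is a root sublattice such that
\begin{equation}
\label{eq:phi}
V(X)\subset\Phi\subset\Xi(X)\qquad\text{and}\qquad\Gamma\subset W(\Phi),
\end{equation}
and $\psi\colon\Phi^\perp=\Cl(\hX)\to\Pic(C)$ is the restriction map.

\begin{proposition}
\label{prop:lift}
For a suitable~$\phi_0$, the map $B'\to\hA$ lifts to a $\Gamma$-equivariant morphism $\hat x\colon B'\to\hA_\Phi$. This induces a $\Gm$-equivariant morphism $g\colon\Aff^{n-1}\to\cD_\Phi$ with $f=u\circ g$.
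\end{proposition}

\begin{proof}
Let $\omega\ne0$ be a regular $1$-form on~$C$ with period lattice~$\Pi$, so that $E=\CC/\Pi$. Let $\sigma_\tau$ be the $2$-form on~$\tS_\tau$ with a simple pole along~$C$ and residue $\omega/2\pi i$. Every $q\in Q$ is represented by a $2$-cycle disjoint from~$C$. By Abel's theorem, with suitable orientations, the integral of~$\sigma_\tau$ over this cycle is $\phi_\tau(q)$ modulo~$\Pi$ (see~\cite{Loo78,Mer}).

Identify $H^2(\tS_\tau\setminus C,\ZZ)$ with the middle term of
\begin{equation*}
0\longrightarrow\Lambda/\ZZ\ba\longrightarrow H_2(\tS_\tau,C)\xrightarrow{\ \partial\ }H_1(C)\longrightarrow0.
\end{equation*}
The element $\partial[\sigma_\tau]$ is dual to~$[\omega]$, so it is constant and lies in $H_1(C)\otimes\Pi$. Lift it to $s\in H_2(\tS_\tau,C)\otimes\Pi$ at one point, and continue $s$ by parallel transport over~$B$. Its image in $H_2(\hX_\reg,C)\otimes\Pi$ does not change. The kernel of $H_2(\tS_\tau,C)\to H_2(\hX_\reg,C)$ is the image of~$V(X)$, so $s$ is single-valued modulo $V(X)\otimes\Pi$. Hence
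\begin{equation*}
z(\tau)\coloneqq[\sigma_\tau]-s\in(\Lambda/\ZZ\ba)_\CC=Q_\CC
\end{equation*}
defines a holomorphic $\Gamma$-equivariant map $B'\to Q_\CC/(\Phi\otimes\Pi)$, and $\phi_\tau(q)=z(\tau)\cdot q\bmod\Pi$.

Orthogonal projection to~$\Phi_\CC$ gives an equivariant map $x\colon B'\to E\otimes\Phi$. The point $\phi_\tau-x(\tau)$ vanishes on~$\Phi$ and extends~$\psi$, so it is a constant~$\phi_0$. Thus $x$ lifts the period map through the finite morphism~$\iota$, and in particular it is algebraic. This gives~$\hat x$.

Passing to quotients, we get a lift $g\colon B\to\cD_\Phi$ of~$f$. It extends to~$\Aff^{n-1}$, because $u$ is finite and $\Aff^{n-1}$ is normal. For fixed~$\tau$, the points $\lambda^{-1}g(\lambda\tau)$ with $\lambda\in\Gm$ lie in one finite fiber of~$u$. So they all coincide, and $g$ is equivariant.
\end{proof}

\begin{proposition}
\label{prop:irreducible}
Assume~\eqref{eq:phi}. If $\Phi=\Phi_1\oplus\Phi_2$ with $\Phi_2\cong\rA_{k-1}$ and $k\ge2$, then $\Phi_1=0$.
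\end{proposition}

\begin{proof}
Let $P_i$ be the ring of invariant sections of powers of~$\Theta_i$. By Lemma~\ref{lem:ring}, $P_\Phi=\bigoplus_jP_{1,j}\otimes P_{2,j}$ and $\Proj P_2=\PP^{k-1}$. The induced map $\PP^{n-2}\dashrightarrow\PP^{k-1}$ is given by forms $b_1,\dots,b_k$ of some degree~$e$ without a common factor. After shrinking~$B$, write $\hat x=\hat x_1\otimes\hat x_2$, where $\hat x_i$ takes values in the torsor of~$\Theta_i$ and $\hat x_2$ lies over $(b_1,\dots,b_k)\in\Spec P_2$. This decomposition is unique, so both factors are $\Gamma$-equivariant.

Let $v\in P_{1,j}$. Then $v(\hat x_1)$ is a rational function on~$\Aff^{n-1}$, and each product $v(\hat x_1)b_l^j$ is a form of degree~$j$ by Proposition~\ref{prop:lift}. Since the~$b_l$ are coprime, $v(\hat x_1)$ is a form of degree $j(1-e)$. It is nonzero for some~$v$ with $j>0$, so $e\le1$. If $e=0$ then $\hat x_2$ is constant, and if $e=1$ then $\hat x_1$ is constant.

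Say $\hat x_i$ is constant. Let $\gamma=w_1w_2\in\Gamma$, with $w_1\in W(\Phi_1)$ and $w_2\in W(\Phi_2)$. Then $w_i$ fixes~$\hat x_i$, hence it fixes~$\hat x$, and so $w_i\in W(R)$ by Lemma~\ref{lem:theta}(ii). In a finite reflection group, the pointwise stabilizer of a subspace is generated by reflections. Therefore $w_i\in W(R_i)$, where $R_i=R\cap\QQ\Phi_i$. But $w_i$ acts on~$R_i$ as $\gamma$ does, so it preserves the effective roots in~$R_i$. Hence $w_i=1$.

Thus $\Gamma$ acts trivially on~$\Phi_i$. Since $\Phi_i\subset(\Lambda^\Gamma)^\perp$ is definite, $\Phi_i=0$, and so $i=1$.
\end{proof}

\section{Maximal del Pezzo varieties}
\label{sec:maximal}

\subsection{Construction}

Let $\Phi\cong\rA_{k-1}$ with $k\ge1$, and set $M=\Phi^\perp\cap Q$. By Lemma~\ref{lem:ring} we have $\cD_\Phi=\Aff^k$, with all weights equal to~$1$. So $u$ defines a del Pezzo variety~$X_\psi$ of dimension $k+1$.

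\begin{proposition}
\label{prop:model}
The variety $X_\psi$ is maximal, $V(X_\psi)=\Phi$, and the restriction map to $\Pic(C)$ is~$\psi$. The root system of a general surface section through~$C$ is the set~$R$ of roots in $\Ker(\psi|_M)$. Conversely, every maximal variety with a chosen curve section is of the form~$X_\psi$.
\end{proposition}

\begin{proof}
This is clear for $k=1$, so let $k\ge2$. Since $u$ is finite, $X_\psi$ is non-conical by Lemma~\ref{lem:conical}. Its surface sections through~$C$ are the anticanonical models of the fibers of~$\iota^*\cS$. A root is killed by a general point $\phi_0+x$ only if it is orthogonal to~$\Phi$, which gives the claim about~$R$.

The covering $\hA_\Phi\to\Aff^k\setminus0$ is connected, with group $W(\Phi)$. So the monodromy of a loop agrees modulo $W(R)$ with the corresponding element of~$W(\Phi)$. Both preserve the effective roots, hence they are equal. Thus $\Gamma=W(\Phi)$. By Lemma~\ref{lem:monodromy} we get $\Cl(\hX_\psi)=\Phi^\perp$, with restriction map~$\psi$. Also $\Lambda_\Gamma=\Lambda/\Phi$, so $\Phi\subset V(X_\psi)\subset\bar\Phi$.

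The saturation of a root sublattice of~$Q$ is again a root lattice, because the roots in a subspace form a parabolic subsystem. So if $\Phi\ne\bar\Phi$, this pair is $\rA_7\subset\rE_7$ or $\rA_8\subset\rE_8$, and $\rk M\le1$. Consider the roots killed at a general point of a divisor in $E\otimes\Phi$. Their projections to~$\Phi_\QQ$ are proportional, so they span a root lattice~$N$ of rank at most~$2$. Such a sublattice is primitive. For the corresponding surface we get $H_1(S_\reg)=\operatorname{Coker}(\Lambda\to N^*)=0$. Now~\eqref{eq:gysin} gives $V(X_\psi)=\Phi$.

Conversely, let $X$ be maximal and $\Phi=V(X)$. Condition~\eqref{eq:phi} holds by Lemma~\ref{lem:gamma} below, which uses only~\S\S\ref{sec:geometry}--\ref{sec:periods}. The map $g\colon\Aff^k\to\Aff^k$ of Proposition~\ref{prop:lift} is linear, and it is injective by Lemma~\ref{lem:conical}. So it identifies $X$ with~$X_\psi$, compatibly with the markings of general surface sections.
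\end{proof}

\subsection{Changing the curve section}

Let $(\Lambda_1,\ba_1)$ be the lattice of degree~$1$ and $\rE_8=\ba_1^\perp$. Write $\Lambda_1=\Lambda\oplus\langle\epsilon_1,\dots,\epsilon_{d-1}\rangle$, where the $\epsilon_i$ are orthogonal exceptional classes. The roots $\epsilon_i-\ba_1$ span a sublattice $\Phi'\cong\rA_{d-1}$ of~$\rE_8$ with orthogonal complement~$Q$. Therefore
\begin{equation}
\label{eq:M}
M=(\Phi'\oplus\Phi)^\perp\subset\rE_8.
\end{equation}

\begin{definition}
Let $M\subset\rE_8$ be a primitive sublattice. An \emph{$M$-period} is an isomorphism class of pairs $(E,\chi)$, where $E$ is an elliptic curve and $\chi\in\Hom(M,E)$. Two $M$-periods are \emph{adjacent} if they come by restriction from two smooth anticanonical curves on one marked weak del Pezzo surface of degree~$1$. We call the equivalence relation generated by adjacency \emph{linkage}.
\end{definition}

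The set $R_\chi$ of roots killed by~$\chi$ is constant on linkage classes. Restriction to a smaller lattice preserves linkage.

If $M\subset Q$, adjacency can equally be tested on surfaces marked by~$\Lambda$. In one direction, blow up $d-1$ of the $d$ intersection points of the two curves, possibly infinitely near. In the other, make the marking positive for a basis adapted to~$\Lambda$, which does not change the periods, and contract the classes~$\epsilon_i$.

A \emph{marking} of a maximal variety~$X$ by $(\Lambda,\Phi)$ is a homomorphism $\Phi^\perp\cong\Cl(\hX)\to\Cl(X)$ induced by a marking of~$\tS$ that takes $\Phi$ onto~$V(X)$. The group $W(R)$ fixes $V(X)$ and does not change this homomorphism, so the marking of~$\tS$ may be taken positive. Each curve section of a marked variety has an $M$-period.

\begin{proposition}
\label{prop:linkage}
The $M$-periods of the curve sections of a marked maximal variety form one linkage class. This gives a bijection between isomorphism classes of maximal varieties marked by $(\Lambda,\Phi)$ and linkage classes of $M$-periods.
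\end{proposition}

\begin{proof}
The degree embeds $\Phi^\perp/M$ into~$\ZZ$. So every $\chi$ extends to some~$\psi$, uniquely up to a translation of~$C$. By Proposition~\ref{prop:model}, each $M$-period occurs on exactly one marked maximal variety.

Let $X=X_\psi$, and pull back $\cS$ to~$\hA_\Phi$. Its fibers are all the positively marked pairs whose period extends~$\psi$, and their images in~$X$ are all the surface sections through~$C$. Let $\cS^\circ$ be the complement of the $(-2)$-curves of the fibers. It maps to~$X_\reg$.

A vector of~$\Phi^\perp$ defines two line bundles on~$\cS^\circ$, one by the marking of~$\cS$ and one by the marking of~$X$. They agree on the generic fiber. Since $\cS^\circ\to\hA_\Phi$ is smooth with irreducible fibers, they differ by a bundle from the base, so they agree on every fiber. Also, each smooth anticanonical curve on a surface section is a curve section of~$X$. Consequently, the periods adjacent to that of~$C$ are exactly the periods of curve sections lying on a common surface section with~$C$.

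Finally, any two curve sections are joined by a chain of such steps: replace the equations of each, one at a time, by the same general equations.
\end{proof}

\subsection{Threefolds of degree $2$ and $3$}

Let $k=2$ and $d\in\{2,3\}$. All roots are conjugate, so we may take
\begin{equation*}
\Lambda=\langle f_1,f_2\rangle\oplus\langle e_1,\dots,e_{8-d}\rangle,\qquad\Phi=\ZZ(f_1-f_2),
\end{equation*}
where $f_1$, $f_2$ are the rulings of a quadric. Then $\Phi^\perp$ has basis $H=f_1+f_2$, $e_1,\dots,e_{8-d}$. To give $\psi$ is to give an embedding $C\subset\PP^3$ of degree~$4$ and points $p_1,\dots,p_{8-d}\in C$. Set
\begin{equation*}
Z=\textstyle\sum p_i,\qquad\eta=\sum e_i-H,\qquad N=\psi(\eta),\qquad\deg N=4-d.
\end{equation*}
If $d=3$, put $e_6=\eta$ and $N=\cO_C(p_6)$. Then $M\cong\rA_5$, with roots $e_i-e_j$.

If $d=2$, then $M\cong\rD_6$, with roots $\pm\varepsilon_i\pm\varepsilon_j$, where $\varepsilon_i=e_i-\eta/2$. Let $\pi\colon C\to\PP^1$ be given by~$N$, and set $q_i=\pi(p_i)$. Taking a ramification point as the origin of~$C$, we have $\chi(\pm\varepsilon_i\pm\varepsilon_j)=\pm p_i\pm p_j$.

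\begin{lemma}
\label{lem:gale}
For $d=3$, two $M$-periods are linked if and only if they have the same~$R_\chi$. For $d=2$, they are linked if and only if they have the same~$R_\chi$ and projectively equivalent sequences $(q_1,\dots,q_6)$.
\end{lemma}

\begin{proof}
We first show that the scheme $Z\subset\PP^3$, with the labelling $i\mapsto p_i$, determines the linkage class. Blow up the points $p_i$ successively along~$C$. The resulting threefold depends only on the labelled scheme~$Z$, and on it $C$ is the base scheme of a pencil in $|2H-\sum E_i|$, where the $E_i$ are the exceptional classes. Let $C'$ be another elliptic quartic through~$Z$. Take general members $S\supset C$, $S'\supset C'$, and $S''$ of this linear system. They are smooth and have markings that agree on~$\Phi^\perp$. The curves $C$, $S\cap S''$, $S'\cap S''$, $C'$ are smooth, and consecutive ones have adjacent periods.

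Next we use Gale duality (cf.~\cite{EP,Dol2}). Consider the exact sequence
\begin{equation*}
0\to H^0(\cO_C(1))\to H^0(\cO_Z(1))\to H^1(C,N^{-1})\to0.
\end{equation*}
By Serre duality, $H^0(\cO_{\PP^3}(1))$ and $H^0(C,N)$ are mutual annihilators under the residue pairing of $H^0(\cO_Z(1))$ with $H^0(N|_Z)$. So the embedding $Z\subset\PP^3$ and the linear system cut by~$|N|$ on the abstract scheme~$Z$ determine each other.

For $d=3$ this linear system is spanned by one section, with zero scheme $p_6\cap Z$. Two such sections differ by a unit. So the labelled scheme $Z\subset\PP^3$ is determined by the coincidences among $p_1,\dots,p_6$, that is, by~$R_\chi$.

For $d=2$ the linear system is the morphism $\pi|_Z$. On a component $\Spec\CC[t]/(t^a)$ of~$Z$ with $a\ge2$, it is $t\mapsto t$ or $t\mapsto t^2$ for a suitable parameter~$t$. The second case occurs at $p_i=p_j$ exactly when both $\varepsilon_i\pm\varepsilon_j$ lie in~$R_\chi$. So $R_\chi$ and the~$q_i$ determine the linkage class. Conversely, two curves on one marked surface of degree~$2$ map to quartics on one quadric through the same labelled scheme~$Z$. Hence adjacent periods have equivalent sequences~$(q_i)$.
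\end{proof}

\section{Classification}
\label{sec:proofs}

\subsection{Dynkin types}

\begin{proof}[Proof of Theorem~\ref{thm:ade}]
(i) Write $\Xi=\Xi(X)$. By Lemma~\ref{lem:monodromy} we have $\Cl(\hX)=\Lambda^\Gamma=\Xi^\perp$, which gives the rank. The pointwise stabilizer of~$\Lambda^\Gamma$ in~$W$ contains~$\Gamma$ and is generated by the reflections in the roots of~$\Xi$. So these roots span~$\Xi_\QQ$. They form a parabolic subsystem, hence they generate~$\Xi$. Thus $\Phi=\Xi$ satisfies~\eqref{eq:phi}.

The Dynkin diagram of~$\Xi$ is a subdiagram of~$\rE_8$, so at most one of its components is not of type~$\rA$. By Proposition~\ref{prop:irreducible} it has at most one component. If $\Xi=0$, then $f$ factors through a linear map to $\cD_\Xi=\Aff^1$, which contradicts Lemma~\ref{lem:conical}.

(ii) Suppose $V=V(X)\ne\Xi$. Take any nonzero character of $\Xi/V$ and extend it to a character~$\beta$ of $\Xi^*/V$. View $\beta$ as a point of the torus $\Xi_\RR/\Xi$. It is fixed by~$\Gamma$, because $\Lambda\to\Xi^*$ is surjective and $(\gamma-1)\Lambda\subset V$.

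Stabilizers in the affine Weyl group are generated by reflections. Hence $\Gamma\subset W(\Phi)$, where $\Phi$ is spanned by the roots of~$\Xi$ killed by~$\beta$. It follows that $\Phi$ has full rank, so $\beta$ is a vertex of an alcove. Then the diagram of~$\Phi$ is the affine diagram of~$\Xi$ with one vertex deleted, and $\Phi=\Ker(\beta|_\Xi)$. In particular $\Phi\ne\Xi$, and $\Phi$ satisfies~\eqref{eq:phi}.

As $\Xi$ is parabolic, it is not~$\rD_8$. So again at most one component of~$\Phi$ is not of type~$\rA$, and $\Phi$ is irreducible by Proposition~\ref{prop:irreducible}. The affine diagrams leave only the three pairs listed.
\end{proof}

\begin{lemma}
\label{lem:gamma}
An irreducible root lattice~$\Phi$ with $V(X)\subset\Phi\subset\Xi(X)$ satisfies~\eqref{eq:phi}.
\end{lemma}

\begin{proof}
For $\Phi=\Xi$ this was shown in part~(i) above. Otherwise $\Phi$ is a proper irreducible root sublattice of finite index in~$\Xi$, and this index is $2$ or~$3$. Apply the argument of part~(ii) to a character with kernel~$\Phi$.
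\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:universal}]
Set $L=\psi(\ba)$. By Lemma~\ref{lem:ring} we have $P_\Phi=\CC[y_0,\dots,y_m]$. Let $\cR_\psi$ be the algebra defined by~$u$. Part~(i) holds because every equivariant map $\Aff^{n-1}\to\cD$ defines a del Pezzo variety. Part~(ii) follows from Lemma~\ref{lem:gamma} and Proposition~\ref{prop:lift}.
\end{proof}

\subsection{The bound and the duality}

\begin{proof}[Proof of Theorem~\ref{thm:bound}]
The map $g\colon\Aff^{n-1}\to\cD_\Phi=\Aff^{m+1}$ is linear, and it is injective by Lemma~\ref{lem:conical}. So $X$ is a linear section of the maximal variety~$X_\psi$, and
\begin{equation*}
n\le m+2=12-d-r-c.
\end{equation*}
If equality holds, then $X\cong X_\psi$. Conversely, if $X$ is maximal, then $m=\rk V(X)=n-2$.

Now let $\Xi(X)\cong\rA_m$, and let $X$ be a linear section of some maximal variety of dimension $m+2$. Using the same curve~$C$, write this variety as~$X_{\psi'}$, for a sublattice~$\Phi'$. Mark a general surface section of~$X$ through~$C$ by a point of~$\hA_{\Phi'}$. By Lemma~\ref{lem:theta}(ii), the monodromy group~$\Gamma$ of~$X$ lies in $W(R)W(\Phi')$.

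Choose $w\in W(R)$ that takes a nonempty open cone of $(\Phi')^\perp_\RR$ into the closed dominant chamber of~$R$. For $v$ in this cone and $\gamma\in\Gamma$, the vectors $wv$ and $\gamma wv$ are dominant and $W(R)$-conjugate, hence equal. So $w(\Phi')^\perp\subset\Lambda^\Gamma$. Comparing ranks gives $w\Phi'\subset\Xi(X)$, and comparing types gives equality. Since $w$ fixes the period point, it takes $\psi'$ to~$\psi$. Thus $X_{\psi'}\cong X_\psi$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:duality}]
By Proposition~\ref{prop:linkage}, maximal varieties of degree~$d$ and dimension $k+1$ correspond to $W(\rE_8)$-orbits of the following data: orthogonal exceptional classes $\epsilon_1,\dots,\epsilon_{d-1}\in\Lambda_1$, a sublattice $\Phi\cong\rA_{k-1}$ of~$\rE_8$ orthogonal to them, and a linkage class of $M$-periods.

Every sublattice $\Phi'\cong\rA_{d-1}$ of~$\rE_8$ has a basis of roots with pairwise products~$-1$, that is, a basis of the form $\epsilon_i-\ba_1$. Two such bases differ by an element of $\pm W(\Phi')\subset W(\rE_8)$. This element preserves~$\Phi$ and acts on~$M$ by~$\pm1$. It fixes all $M$-periods, since $(E,\chi)\cong(E,-\chi)$. So we may forget the basis.

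Thus maximal varieties correspond to $W(\rE_8)$-orbits of triples $(\Phi',\Phi,\mathcal L)$. Here $\Phi'\cong\rA_{d-1}$ and $\Phi\cong\rA_{k-1}$ are orthogonal, and $\mathcal L$ is a linkage class for the lattice~\eqref{eq:M}. Linkage depends only on $M\subset\rE_8$, so we can define $X^\dagger$ by exchanging $\Phi$ and~$\Phi'$. The system $R(X)=R_\chi$ does not change.
\end{proof}

\subsection{Maximal varieties of degree at least $2$}

By Proposition~\ref{prop:linkage}, we have to find the orbits of the stabilizer of~$\Phi$ in~$W$ on the set of linkage classes.

\begin{proof}[Proof of Theorem~\ref{thm:list}\textup{(ii)}]
The stabilizer acts on $M=\rD_6$ through $W(\rD_6)$. The larger group of all signed permutations acts by permuting the~$p_i$ and changing their signs. Let $D=\sum q_i$, and let $J$ be the set of multiple points of~$D$ that are branch points of~$\pi$. After changing signs we may assume that $p_i=p_j$ whenever $q_i=q_j$. Lemma~\ref{lem:gale} then shows that the orbits of the larger group on linkage classes are classified by $(D,J)$ modulo~$\PGL_2$. All pairs occur: since $|J|\le3$, we can choose four branch points that meet $D$ exactly in~$J$.

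Such an orbit splits into two $W(\rD_6)$-orbits exactly when its stabilizer lies in~$W(\rD_6)$. If $J\ne\varnothing$, changing the sign of one~$p_i$ over~$J$ fixes the linkage class. If $D$ has a point of odd multiplicity, so does changing the signs of all~$p_i$ over that point. In these cases the orbit does not split.

In the remaining cases $J=\varnothing$ and the multiplicities are $(2,2,2)$, $(4,2)$, or~$(6)$. A signed permutation preserving~$R_\chi$ then changes signs only in whole blocks of even size. So these three orbits split.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:list}\textup{(iii)}]
By duality we may assume $d\ge k\ge2$ and $d\ge3$. Choose $\rA_2\subset\Phi'$ and $\rA_1\subset\Phi$. Then $M$ is a primitive sublattice of $M_0=(\rA_2\oplus\rA_1)^\perp$, the lattice of the case $(d,k)=(3,2)$. A general extension of an $M$-period to~$M_0$ kills no new roots. By Lemma~\ref{lem:gale}, two $M$-periods with the same~$R_\chi$ therefore have linked extensions, and so they are linked.

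For $d=3,\dots,8$ the root systems of~$Q$ are $\rE_6$, $\rD_5$, $\rA_4$, $\rA_2+\rA_1$, $\rA_1$, $\rA_1$, the last one for the even lattice. The remaining lattices have no roots. The sublattices $\rA_{k-1}$ with $2\le k\le d$ are unique up to~$W$ when they exist, except that there are two classes for $(d,k)=(6,2)$ and for $(4,4)$. Their orthogonal root systems~$\Delta$ are those in Table~\ref{tab}.

All components of these systems have type~$\rA$. So every subsystem of~$\Delta$ is parabolic, and hence equals $R_\chi$ for some~$\chi$. Subsystems of~$\rA_j$ correspond to partitions of $j+1$, whether they are taken up to the Weyl group or up to all automorphisms.

When $\Delta$ has two isomorphic components, the stabilizer of~$\Phi$ exchanges them. For $3\rA_2\subset\rE_6$ use a symmetry of the affine diagram, multiplied by~$-1$. In~$\rD_5$ the lattice $\Phi$ is $\rA_2$ or~$\rD_3$ on the first three coordinates, and we change the signs of the first four coordinates.

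This gives the numbers in the table. They add up to $39$ for $d>k$ and to $11$ for $d=k$, so the total is $2\cdot39+11=89$.
\end{proof}

\subsection{Maximal varieties of degree $1$}

\begin{lemma}
\label{lem:scale}
Let $f,u\colon\Aff^k\to\cD$ be equivariant, with $u$ finite. If $f(\tau)\in\Gm\cdot u(\tau)$ for general~$\tau$, then $f$ and $u$ define isomorphic varieties.
\end{lemma}

\begin{proof}
Write $f(\tau)=\lambda(\tau)\cdot u(\tau)$. Choose $N$ such that the functions of weight~$N$ on~$\cD$ have no common zero other than~$0$. For each such function~$v$ we have $v(f)=\lambda^Nv(u)$. So $\lambda^N$ is a regular function on~$\PP^{k-1}$, hence constant. Then $\lambda$ takes one value on a dense set, and $f$ is a rescaling of~$u$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:list}\textup{(i)}]
The bijection is Theorem~\ref{thm:duality}, so only the equation remains. The functions $F_4$ and $F_6$ are rational. On a general pencil they are the Weierstrass coefficients of a rational elliptic surface, so they are forms of degrees $4$ and~$6$. Hence the equation defines a del Pezzo variety~$X$ of degree~$1$.

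A smooth curve $C_0\in|{-K_T}|$ gives a curve section $C=\Pic^0(C_0)$ of~$X$. Surface sections through~$C$ correspond to pencils through~$C_0$, that is, to divisors $p_1+\dots+p_k$ in the linear system $\big|{-K_T}|_{C_0}\big|=\PP^{k-1}$. A general one is the anticanonical model of $\Bl_{p_1,\dots,p_{k-1}}(\tilde T)$, where $\tilde T$ is the minimal resolution of~$T$.

Let $\epsilon_i$ be the exceptional classes and $\Phi=\langle\epsilon_i-\ba_1\rangle$. Choose $p_0\in C_0$ with $kp_0\sim\sum p_i$. The period point of this surface is
\begin{equation*}
\phi_0-\textstyle\sum_{i<k}(p_i-p_0)\otimes(\epsilon_i-\ba_1).
\end{equation*}
Here $\phi_0$ is constant, vanishes on~$\Phi$, and restricts on $M=K_{\tilde T}^\perp$ to the period of $(\tilde T,C_0)$. This formula identifies $\PP^{k-1}$ with $(E\otimes\Phi)/W(\Phi)$. Lemma~\ref{lem:scale} now gives $X\cong T^\dagger$.
\end{proof}

\appendix

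\section{Maximal varieties with $V\ne\Xi$}
\label{sec:examples}

\subsection{Degree $1$}
Consider the sublattice $\rA_{k-1}\subset\rE_8$ attached to a surface~$T$ of degree~$k$. Its orthogonal complement has discriminant~$k$, and so it is primitive, unless $K_{\tilde T}$ is divisible. This leaves three varieties. The duals of the smooth quadric and of the quadric cone are ninefolds with $(V,\Xi)=(\rA_7,\rE_7)$. The dual of~$\PP^2$ is a terminal tenfold with $(V,\Xi)=(\rA_8,\rE_8)$, for which $F_4$ and $F_6$ are the Aronhold invariants of a ternary cubic.

\subsection{Degree $2$}
The only remaining variety is $(\PP^3)^\dagger$. We claim that it is the double covering
\begin{equation*}
X=\{y^2=\det(x_{ij})\}\subset\PP(1^{10},2),\qquad x_{ij}=x_{ji},\quad1\le i,j\le4,
\end{equation*}
of the space of quadrics in~$\PP^3$. Its general three-dimensional sections are the double solids of Artin and Mumford~\cite{AM}.

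Indeed, take a curve section~$C$ and a point $P\in C$ over a smooth quadric~$T$. The curve over a general pencil $\langle T,T'\rangle$, with origin~$P$, is the Jacobian of $T\cap T'$. So blowing up~$P$ turns the general surface sections of~$X$ through~$C$ into those of~$T^\dagger$. The exceptional class is monodromy invariant, hence orthogonal to $\Phi=\rA_7$. Contracting it and applying Lemma~\ref{lem:scale}, we see that $X$ is maximal with $(d,k)=(2,8)$. By Theorem~\ref{thm:list}(iii) there is only one such variety.

\end{document}
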